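\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}
\newcommand{\intt}{\int_{\T^3}}
\newcommand{\intr}{\int_{\R^3}}
\newcommand{\inttr}{\iint_{\T^3\times\R^3}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Vlasov equation and power-law fluids]{The Vlasov equation coupled with a power-law fluid: a short proof of global existence}
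\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q70, 76A05}
\keywords{Kinetic-fluid model, power-law fluid, weak solutions, logarithmic test function.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Jung and Wr\'oblewska-Kami\'nska that the Vlasov equation, coupled by a drag force to an incompressible power-law fluid on $\T^3$, has global finite-energy weak solutions for every exponent $p>\frac85$. The proof uses one approximation parameter and leaves the initial data unchanged. Approximate solutions come from the contraction principle, and the nonlinear stress is identified by one estimate with a logarithmic test function. No Galerkin scheme, Schauder theorem or velocity averaging is needed. We also include a brief proof of the accompanying decay estimate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

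A thin spray in a liquid with shear-dependent viscosity can be described by a kinetic equation for the particles and a generalized Navier--Stokes system for the liquid. The two phases exchange momentum through friction. On $\T^3=\R^3/\mathbb Z^3$, the model is
\begin{equation}\label{main_eq}
\begin{aligned}
&\pa_t f+v\cdot\nabla_x f+\nabla_v\cdot((u-v)f)=0,\qquad (x,v)\in\T^3\times\R^3,\quad t>0,\\
&\pa_t u+(u\cdot\nabla)u+\nabla\pi-\Div\tau(Du)=-\intr (u-v)f\,dv,\\
&\Div u=0,
\end{aligned}
\end{equation}
with initial data
\begin{equation}\label{init}
f(0)=f_0,\qquad u(0)=u_0 .
\end{equation}
The unknowns are the phase-space density $f\ge0$ of the particles, the fluid velocity $u$ and the pressure $\pi$. We write $Du$ for the symmetric part of $\nabla u$, and
\[
\tau(A)=\mu|A|^{p-2}A,\qquad \mu>0,\quad p>1 .
\]

For Newtonian fluids, global weak solutions were constructed in \cite{Ham98,BDGM09,Yu13}. For power-law fluids without particles, monotonicity methods cover $p\ge\frac{11}5$ \cite{Lio69}. The $L^\infty$-truncation method reaches $p>\frac85$ \cite{FMS00,Wol07}, and Lipschitz truncation reaches $p>\frac65$ \cite{DRW10}. Couplings of a kinetic equation with a non-Newtonian fluid were studied in \cite{MPP18,KKK19}, and in \cite{Woz25} for variable exponents not smaller than $\frac{11}5$.

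Choi, Jung and Wr\'oblewska-Kami\'nska \cite{CJW25} proved that \eqref{main_eq} has global weak solutions for all $p>\frac85$. To our knowledge, theirs is the only proof that covers this range. They mollify the system, cut off $f_0$ in velocity, split off the mean of $u$, and project onto a Galerkin space. The resulting problem is solved for short times by Schauder's theorem and then continued. Two limits follow, and each uses velocity averaging and the truncation argument of \cite{FMS97,FMS00}.

The purpose of this paper is to prove the same theorem more simply. Three observations make this possible.

First, once the convection and the drag are mollified, they form a locally Lipschitz perturbation of the gradient flow of $\frac\mu p\int|Du|^p$. Picard iteration therefore solves the approximate problem on the whole time interval, with the original data and an exact energy identity.

Second, the drag force is bounded in $L^{5/4}$ of space-time by the dissipation and $\|f\|_{L^\infty}$, for every $p$. Since it is linear in $f$, weak convergence of $f$ is enough to pass to the limit.

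Third, let $w=u_1-u_2$ be the difference of any two approximate velocities. Testing with the Leray projection of a regularization of $w\log(1+|w|^{-2})$ gives
\begin{equation}\label{intro_log}
\iint_{\{|w|\le\delta\}}\big(\tau(Du_1)-\tau(Du_2)\big):Dw\,dxdt\le\frac{C}{\log(1/\delta)},\qquad 0<\delta\le\tfrac12 .
\end{equation}
Strong compactness of the velocities then implies at once that their symmetric gradients are Cauchy in measure.

The ingredients have the following sources. The energy-preserving mollification of the drag is the one used in \cite{CJW25}, and mollifying the convection goes back to Leray. The stability estimate along characteristics is Dobrushin's argument \cite{Dob79}. Treating the drag by weak-strong convergence is familiar from the Newtonian theory \cite{BDGM09}. Bounded test functions were used to prove convergence of gradients by Boccardo and Murat \cite{BM92}, and their solenoidal version is due to Frehse, M\'alek and Steinhauer \cite{FMS97,FMS00}. The closest precedent for \eqref{intro_log} is the sum of dyadic cut-offs in Breit \cite{Bre15}, who follows Wolf \cite{Wol07}; our weight is a closed-form counterpart of such a sum. Our contribution is the direct form \eqref{intro_log} of this idea, which needs no choice of truncation level, together with an approximation to which it applies as it stands. No result from these works is used in the proofs.

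\subsection{Definition of weak solutions and main results}
Let $Q=(0,T)\times\T^3$. We denote the norm of $L^r(\T^3)$ by $\|\cdot\|_r$, the integral pairing on $\T^3$ by $\la\cdot,\cdot\ra$, and the conjugate exponent of $r$ by $r'$. Set
\[
\calH=\{u\in L^2(\T^3;\R^3):\Div u=0\},\qquad \calV=\calH\cap W^{1,p}(\T^3;\R^3).
\]
No condition is placed on the mean. The energy and the dissipation are
\[
E(f,u)=\frac12\inttr|v|^2f\,dxdv+\frac12\|u\|_2^2,\qquad
\calD=\mu\|Du\|_p^p+\inttr|u-v|^2f\,dxdv .
\]

\begin{definition}[Weak solution]\label{def_weak}
A weak solution of \eqref{main_eq}--\eqref{init} on $[0,T)$ is a pair
\[
0\le f\in L^\infty(0,T;L^1\cap L^\infty(\T^3\times\R^3)),\qquad
u\in L^\infty(0,T;\calH)\cap L^p(0,T;W^{1,p}(\T^3))
\]
such that
\begin{equation}\label{weak_f}
\int_0^T\!\!\inttr f\big(\pa_t\phi+v\cdot\nabla_x\phi+(u-v)\cdot\nabla_v\phi\big)\,dxdvdt=-\inttr f_0\,\phi(0)\,dxdv
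\end{equation}
for all $\phi\in C_c^\infty([0,T)\times\T^3\times\R^3)$, and
\begin{equation}\label{weak_u}
\iint_Q\Big(-u\cdot\pa_t\psi+\tau(Du):D\psi+(u\cdot\nabla)u\cdot\psi+\intr(u-v)\cdot\psi f\,dv\Big)dxdt=\la u_0,\psi(0)\ra
\end{equation}
for all divergence-free $\psi\in C_c^\infty([0,T)\times\T^3;\R^3)$, with all integrals absolutely convergent.
\end{definition}

The main result is the following, which is \cite[Theorem 1.1]{CJW25}.

\begin{theorem}[Global existence]\label{thm_main}
Let $T>0$ and $p>\frac85$, and suppose that
\[
0\le f_0\in L^\infty(\T^3\times\R^3),\qquad (1+|v|^2)f_0\in L^1(\T^3\times\R^3),\qquad u_0\in\calH .
\]
Then \eqref{main_eq}--\eqref{init} has a weak solution on $[0,T)$ satisfying
\begin{equation}\label{en_ineq}
E(f(t),u(t))+\int_0^t\calD\,d\sigma\le E_0:=E(f_0,u_0)\qquad\text{for every }t\in[0,T].
\end{equation}
\end{theorem}

\begin{remark}
We have corrected two misprints in the formulation of \cite{CJW25}. One is the sign of the initial term in \eqref{weak_f}. The other is that the energy inequality is printed there as $\sup_tE+\int_0^T\calD\,dt\le E_0$. The data are attained weakly, so $\sup_tE\ge E_0$ by lower semicontinuity. The printed form would thus force $\calD=0$, which is impossible if $u_0$ is not constant. The supremum has to be taken over the whole left side of \eqref{en_ineq}.
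\end{remark}

For completeness we also prove the second result of \cite{CJW25}. As in that paper, normalize the particle mass to one and put
\[
\rho=\intr f\,dv,\qquad v_c=\inttr vf\,dxdv,\qquad u_c=\intt u\,dx,
\]
\[
\calE=\frac12\inttr|v-v_c|^2f\,dxdv+\frac12\|u-u_c\|_2^2+\frac14|u_c-v_c|^2 .
\]

\begin{theorem}[Large-time behavior]\label{thm_decay}
Let $p\ge\frac65$. Let $(f,u)$ be a global solution of unit mass, regular enough that mass and total momentum are conserved and that \eqref{en_ineq} is an equality. Suppose that $\rho\in L^\infty(0,\infty;L^r(\T^3))$ for some $r\in[1,\infty]$ with
\[
r\ge\tfrac6{5p-6}\ \text{ if }\ \tfrac65\le p<2,\qquad
r\ge\tfrac{3p}{5p-6}\ \text{ if }\ 2\le p<3,\qquad
r>1\ \text{ if }\ p=3 .
\]
Then there is $C_0>0$ such that, for all $t\ge0$,
\[
\calE(t)\le
\begin{cases}
\calE(0)e^{-C_0t}&\text{if }\frac65\le p\le2,\\[1mm]
\big(\calE(0)^{1-\frac p2}+C_0(\frac p2-1)t\big)^{-\frac2{p-2}}&\text{if }p>2 .
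\end{cases}
\]
\end{theorem}

\subsection{Outline of the paper}
Section \ref{sec_ex} contains the proof of Theorem \ref{thm_main}. We construct the approximate solutions, bound them uniformly, prove \eqref{intro_log}, and pass to the limit. Section \ref{sec_lt} is independent of it and proves Theorem \ref{thm_decay}.

\section{Global-in-time existence of weak solutions}\label{sec_ex}

Besides elementary functional analysis and the Sobolev inequalities, we use three textbook results.

The first is the Calder\'on--Zygmund inequality: $\nabla^2\Delta^{-1}$ is bounded on $L^r(\T^3)$ for $1<r<\infty$, where $\Delta^{-1}$ vanishes on constants \cite[Chapter VII]{SW71}. Hence the orthogonal projection $\PP=I-\nabla\Delta^{-1}\Div$ onto $\calH$ is bounded on $L^r$ and on $W^{1,r}$. Since $\Delta u=2\Div Du$ for divergence-free $u$, we also get the Korn--Poincar\'e inequality
\begin{equation}\label{korn}
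\|u-u_c\|_{W^{1,p}}\le C\|Du\|_p,\qquad u\in\calV,\quad u_c=\intt u\,dx .
\end{equation}

The second is the Aubin--Lions lemma \cite[Corollary 4]{Sim87}. If $X\Subset Y\subset Z$ are Banach spaces and $1\le p<\infty$, then a family bounded in $L^p(0,T;X)$, with time derivatives bounded in $L^1(0,T;Z)$, is relatively compact in $L^p(0,T;Y)$.

The third is the existence theorem for convex gradient flows.

\begin{proposition}[{\cite[Th\'eor\`eme 3.6 and Lemme 3.1]{Bre73}}]\label{prop_brezis}
Let $H$ be a Hilbert space, and let $\Phi:H\to[0,\infty]$ be convex and lower semicontinuous with dense domain. For $u_0\in H$ and $h\in L^2(0,T;H)$ there is a unique $u\in C([0,T];H)\cap H^1_{\rm loc}((0,T];H)$ with $u(0)=u_0$ and $h-\pa_tu\in\pa\Phi(u)$ for a.e.\ $t$. Solutions with the same $u_0$ satisfy $\|u(t)-\tilde u(t)\|_H\le\int_0^t\|h-\tilde h\|_H\,d\sigma$.
\end{proposition}

\subsection{Approximate system}
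Fix data as in Theorem \ref{thm_main}. On $\calH$, let $\Phi(u)=\frac\mu p\|Du\|_p^p$ if $u\in\calV$, and $\Phi(u)=\infty$ otherwise. This functional is convex and densely defined, and it is lower semicontinuous by \eqref{korn} and weak compactness in $W^{1,p}$. For $h\in L^2(Q)$, let $u=\calS h$ be the solution given by Proposition \ref{prop_brezis} with datum $u_0$ and force $\PP h$. For a.e.\ $t$ we have $u(t)\in\calV$, and differentiating $\lambda\mapsto\Phi(u(t)+\lambda\psi)$ at $\lambda=0$ gives
\begin{equation}\label{stokes}
\la\pa_tu,\psi\ra+\la\tau(Du),D\psi\ra=\la h,\psi\ra\qquad\text{for all }\psi\in\calV .
\end{equation}
The choice $\psi=u(t)$, together with \eqref{korn}, shows that $\calS h\in L^p(0,T;W^{1,p})$.

Next let $a(t,x)$ be a vector field that is continuous in $t$ with values in $C^1(\T^3)$. Let $Z_t=(X_t,V_t)$ be the flow of
\[
\dot X_t=V_t,\qquad \dot V_t=a(t,X_t)-V_t,\qquad Z_0(x,v)=(x,v).
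\]
The field $(v,a-v)$ has divergence $-3$, so $Z_t$ is a diffeomorphism of $\T^3\times\R^3$ with Jacobian $e^{-3t}$. Define
\[
f[a](t)=e^{3t}f_0\circ Z_t^{-1},\qquad g[a]=(a\cdot\nabla)a+\intr(a-v)f[a]\,dv .
\]
By a change of variables,
\begin{equation}\label{push}
\inttr\phi\,f[a](t)\,dxdv=\inttr\phi(Z_t)f_0\,dxdv .
\end{equation}
Differentiating this identity along the flow shows that $f[a]$ satisfies \eqref{weak_f} with $a$ in place of $u$.

Let $J_\e$ be convolution on $\T^3$ with a smooth, even, nonnegative approximate identity $\theta_\e$. It is self-adjoint, commutes with derivatives, and has norm one on every $L^r$. The approximate system is
\begin{equation}\label{approx}
u_\e=\calS(-J_\e g_\e),\qquad\text{where}\quad a_\e=J_\e u_\e,\quad f_\e=f[a_\e],\quad g_\e=g[a_\e].
\end{equation}

\subsection{Existence for the approximate system}

\begin{lemma}\label{lem_approx}
For each $\e>0$, system \eqref{approx} has a solution $u_\e\in C([0,T];\calH)$, and for all $t\in[0,T]$,
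\begin{equation}\label{en_eq}
E(f_\e(t),u_\e(t))+\int_0^t\Big(\mu\|Du_\e\|_p^p+\inttr|a_\e-v|^2f_\e\,dxdv\Big)d\sigma=E_0 .
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\e$. Fix $R>\sqrt{2E_0}$, and let $\Pi$ be the projection of $\calH$ onto its closed ball of radius $R$; this map is $1$-Lipschitz. For $u\in C([0,T];\calH)$ set $a=J_\e\Pi u$ and $G[u]=J_\e g[a]$. By \eqref{push},
\begin{equation}\label{G}
G[u](t,y)=J_\e\big((a\cdot\nabla)a\big)(t,y)+\inttr\theta_\e(y-X_t)\big(a(t,X_t)-V_t\big)f_0\,dxdv .
\end{equation}
Take a second field $\tilde u$ and put $d(t)=\max_{\sigma\le t}\|u(\sigma)-\tilde u(\sigma)\|_2$. Then $\|a(t)\|_{C^1}\le C$ and $\|a(t)-\tilde a(t)\|_{C^1}\le Cd(t)$. Lifting the positions to $\R^3$ and applying Gr\"onwall's lemma, we get
\[
|V_t|\le|v|+C,\qquad |X_t-\tilde X_t|+|V_t-\tilde V_t|\le Cd(t).
\]
Thus the integrand in \eqref{G} is bounded by $C(1+|v|)f_0$, and it changes by at most $C(1+|v|)f_0\,d(t)$ when $u$ is replaced by $\tilde u$. Since $(1+|v|)f_0$ is integrable, $G[u]\in C([0,T];L^2)$ and
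\[
\|G[u](t)-G[\tilde u](t)\|_2\le Cd(t).
\]
By Proposition \ref{prop_brezis}, the map $\calT u=\calS(-G[u])$ satisfies $\|\calT u(t)-\calT\tilde u(t)\|_2\le C\int_0^td(\sigma)\,d\sigma$. Hence $\calT^k$ has Lipschitz constant at most $(CT)^k/k!$ on $C([0,T];\calH)$, and $\calT$ has a fixed point $u$.

It remains to remove $\Pi$. Let $[0,t_*]\subset[0,T]$ be the largest initial interval on which $\|u\|_2\le R$. There $a=J_\e u$. Write $f=f[a]$ and take $\psi=u$ in \eqref{stokes}. Since $\la(a\cdot\nabla)a,a\ra=0$,
\[
\frac12\frac d{dt}\|u\|_2^2+\mu\|Du\|_p^p=-\la g[a],a\ra=-\inttr(a-v)\cdot a\,f\,dxdv .
\]
On the other hand, \eqref{push} gives
\[
\frac12\frac d{dt}\inttr|v|^2f\,dxdv=\inttr V_t\cdot\dot V_t\,f_0\,dxdv=\inttr(a-v)\cdot v\,f\,dxdv .
\]
Adding and integrating yields \eqref{en_eq} on $[0,t_*]$. In particular $\|u(t_*)\|_2^2\le2E_0<R^2$, so $t_*=T$ by continuity. Thus $u$ solves \eqref{approx}.
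\end{proof}

\subsection{Uniform estimates}
From now on, constants are independent of $\e$. By the definition of $f_\e$, \eqref{push} and \eqref{en_eq},
\begin{equation}\label{bd_f}
0\le f_\e\le e^{3T}\|f_0\|_{L^\infty},\qquad \sup_{t\le T}\inttr(1+|v|^2)f_\e\,dxdv\le C .
\end{equation}
By \eqref{en_eq} and \eqref{korn},
\begin{equation}\label{bd_u}
u_\e\text{ and }a_\e\text{ are bounded in }L^\infty(0,T;L^2)\cap L^p(0,T;W^{1,p}),
\end{equation}
and so $\tau(Du_\e)$ is bounded in $L^{p'}(Q)$. Put
\[
q=\min\{p,2\},\qquad s=\frac{5q}8\in\Big(1,\frac54\Big].
\]
The hypothesis $p>\frac85$ is exactly the condition $s>1$.

\begin{lemma}\label{lem_force}
The forces $g_\e$ are bounded in $L^s(Q)$.
\end{lemma}

\begin{proof}
The H\"older and Sobolev inequalities give
\begin{equation}\label{interp}
\|a\|_{5q/3}\le\|a\|_2^{2/5}\|a\|_{3q/(3-q)}^{3/5}\le C\|a\|_2^{2/5}\|a\|_{W^{1,q}}^{3/5}.
\end{equation}
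By \eqref{bd_u}, $a_\e$ is therefore bounded in $L^{5q/3}(Q)$. As $\frac3{5q}+\frac1q=\frac1s$, the term $(a_\e\cdot\nabla)a_\e$ is bounded in $L^s(Q)$.

For the drag we use the usual moment interpolation, centered at the fluid velocity. Let $e_\e=\intr|a_\e-v|^2f_\e\,dv$, which is bounded in $L^1(Q)$ by \eqref{en_eq}. Splitting the integral at $|v-a_\e|=\lambda$, we obtain
\[
\intr|a_\e-v|f_\e\,dv\le C\lambda^4+\lambda^{-1}e_\e\qquad\text{for all }\lambda>0 .
\]
Optimizing in $\lambda$ bounds the left side by $Ce_\e^{4/5}$. So the drag is bounded in $L^{5/4}(Q)\subset L^s(Q)$.
\end{proof}

\subsection{A logarithmic estimate for the stress}
The next lemma is the core of the proof. Note that $(\tau(A)-\tau(A')):(A-A')>0$ for $A\ne A'$, because $|\cdot|^p$ is strictly convex.

\begin{lemma}\label{lem_log}
Let $h_1,h_2\in L^2(Q)$ and $u_i=\calS h_i$. Put $w=u_1-u_2$ and $\Sigma=\tau(Du_1)-\tau(Du_2)$. Then, for $0<\delta\le\frac12$,
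\[
\iint_{Q\cap\{|w|\le\delta\}}\Sigma:Dw\,dxdt\le\frac{C}{\log(1/\delta)}\int_0^T\big(\|\Sigma\|_{p'}\|\nabla w\|_p+\|h_1-h_2\|_s\big)\,dt ,
\]
where $C$ depends only on $p$ and $s$.
\end{lemma}

\begin{proof}
For $z\in\R^3$ define
\[
\ell(z)=\log\frac{1+|z|^2}{\delta^2+|z|^2}\ge0,\qquad \beta(z)=\ell(z)z .
\]
Using $\log(1+\lambda^2)\le\lambda$ for $\lambda\ge0$, we have, uniformly in $\delta$,
\begin{equation}\label{ell}
|\beta(z)|\le|z|\log(1+|z|^{-2})\le1,\qquad
|z||\nabla\ell(z)|=\frac{2|z|^2}{\delta^2+|z|^2}-\frac{2|z|^2}{1+|z|^2}\le2 .
\end{equation}
For fixed $\delta$, the map $\beta$ is smooth and Lipschitz. It is the gradient of the radial function $B(z)=\int_0^1\beta(\lambda z)\cdot z\,d\lambda$, which satisfies $0\le B(z)\le|z|$.

For a.e.\ $t$ the field $\psi=\PP\beta(w)$ belongs to $\calV$. By the chain rule,
\[
\nabla(\beta(w))=\ell(w)\nabla w+K,\qquad K_{ij}=w_i\,\pa_j(\ell(w)),
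\]
and $|K|\le2|\nabla w|$ by \eqref{ell}. Since $\Div w=0$, we have $\Div\beta(w)=\tr K$, and hence
\[
\nabla\psi=\ell(w)\nabla w+K-\nabla^2\Delta^{-1}\tr K .
\]
The Calder\'on--Zygmund inequality and the bound $|\beta|\le1$ now give, with $C$ independent of $\delta$,
\begin{equation}\label{psi}
\|D\psi-\ell(w)Dw\|_p\le C\|\nabla w\|_p,\qquad \|\psi\|_{s'}\le C .
\end{equation}

Because $\beta$ is Lipschitz, the functional $w\mapsto\intt B(w)\,dx$ is of class $C^1$ on $L^2$, with gradient $\beta(w)$. As $w\in H^1_{\rm loc}((0,T];\calH)$, it follows that
\[
\la\pa_tw,\psi\ra=\la\pa_tw,\beta(w)\ra=\frac d{dt}\intt B(w)\,dx .
\]
Subtract the equations \eqref{stokes} for $u_1$ and $u_2$, test with $\psi$, and use \eqref{psi}:
\[
\frac d{dt}\intt B(w)\,dx+\intt\ell(w)\,\Sigma:Dw\,dx\le C\|\Sigma\|_{p'}\|\nabla w\|_p+C\|h_1-h_2\|_s .
\]
Integrate over $(\sigma,T)$ and let $\sigma\to0$. The boundary term at $T$ is nonnegative. The one at $\sigma$ is at most $\|w(\sigma)\|_1$ in absolute value, and this tends to zero because $u_1(0)=u_2(0)$. To conclude, note that $\ell(w)\,\Sigma:Dw\ge0$ a.e.\ in $Q$, and that $\ell(w)\ge\log\frac1{2\delta^2}\ge\log\frac1\delta$ where $|w|\le\delta$.
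\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
We let $\e\to0$ along a sequence and do not relabel subsequences.

\medskip
\paragraph{\it Step 1: Compactness.}
The projection $\PP$ is bounded on $H^3(\T^3)$, which embeds in $W^{1,\infty}(\T^3)$. So \eqref{stokes} gives
\[
\|\pa_tu_\e\|_{H^{-3}}\le C\big(\|\tau(Du_\e)\|_1+\|g_\e\|_1\big).
\]
The right side is bounded in $L^{\min\{p',s\}}(0,T)$, and this exponent exceeds one. Moreover $W^{1,p}\Subset L^2\Subset H^{-3}$. The Aubin--Lions lemma and the Arzel\`a--Ascoli theorem therefore give a subsequence along which $u_\e\to u$ in $L^p(0,T;L^2)$ and in $C([0,T];H^{-3})$. By \eqref{bd_u}, $u$ lies in the class of Definition \ref{def_weak}, and
\begin{equation}\label{conv_u}
u_\e,a_\e\to u\ \text{ in }L^2(Q),\qquad
\nabla u_\e\rightharpoonup\nabla u\ \text{ in }L^p(Q),\qquad
u_\e(t)\rightharpoonup u(t)\ \text{ in }L^2\text{ for all }t .
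\end{equation}

For each $\phi\in C_c^\infty(\T^3\times\R^3)$, the kinetic equation and \eqref{bd_f}--\eqref{bd_u} show that $t\mapsto\iint f_\e\phi\,dxdv$ is Lipschitz, uniformly in $\e$. By Arzel\`a--Ascoli and a diagonal argument, we may assume that $f_\e(t)\to f(t)$ weakly-$*$ in $L^\infty(\T^3\times\R^3)$ for every $t$. Then $f$ inherits the bounds \eqref{bd_f}, and $f_\e\to f$ weakly-$*$ in $L^\infty(Q\times\R^3)$. Consequently,
\begin{equation}\label{ws}
\int_{Q\times\R^3}b_\e f_\e\to\int_{Q\times\R^3}bf\qquad\text{whenever }b_\e\to b\text{ in }L^1(Q\times\R^3).
\end{equation}

\medskip
\paragraph{\it Step 2: Convergence of the stress.}
Fix $M>\eta>0$. By strict monotonicity and compactness,
\[
c=\min\big\{(\tau(A)-\tau(A')):(A-A')\ :\ |A|,|A'|\le M,\ |A-A'|\ge\eta\big\}>0 .
\]
Apply Lemma \ref{lem_log} to $w=u_\e-u_{\e'}$. The integral on its right side is bounded uniformly in $\e$ and $\e'$, by \eqref{bd_u} and Lemma \ref{lem_force}. At a point where $|Dw|\ge\eta$, at least one of the following holds:
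\begin{itemize}
\item $\max\{|Du_\e|,|Du_{\e'}|\}>M$;
\item $|w|>\delta$;
\item $|w|\le\delta$ and $\Sigma:Dw\ge c$.
\end{itemize}
Chebyshev's inequality therefore gives
\[
\big|\{|Du_\e-Du_{\e'}|\ge\eta\}\big|\le\frac C{M^p}+\frac{\|u_\e-u_{\e'}\|_{L^2(Q)}^2}{\delta^2}+\frac C{c\log(1/\delta)} .
\]
Let $\e,\e'\to0$, then $\delta\to0$, and then $M\to\infty$. We find that $Du_\e$ is Cauchy in measure on $Q$. Being bounded in $L^p(Q)$, it converges in $L^1(Q)$ by Vitali's theorem, and the limit is $Du$ by \eqref{conv_u}. Hence $\tau(Du_\e)\to\tau(Du)$ in measure, and the bound in $L^{p'}(Q)$ gives
\begin{equation}\label{conv_tau}
\tau(Du_\e)\to\tau(Du)\quad\text{in }L^1(Q).
\end{equation}

\medskip
\paragraph{\it Step 3: Energy inequality.}
Fix $t$ and $N>0$, and restrict both velocity integrals in \eqref{en_eq} to $|v|\le N$. This can only decrease the left side. The restricted kinetic energy converges because $f_\e(t)\to f(t)$ weakly-$*$. The restricted drag dissipation converges by \eqref{ws} with $b_\e=\mathbf 1_{(0,t)}\mathbf 1_{\{|v|\le N\}}|a_\e-v|^2$, since $a_\e\to u$ in $L^2(Q)$. The two fluid terms are lower semicontinuous under \eqref{conv_u}. Letting $\e\to0$ and then $N\to\infty$, we obtain \eqref{en_ineq}.

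\medskip
\paragraph{\it Step 4: Identification of the limit system.}
The kinetic equation \eqref{weak_f} follows from \eqref{ws} with $b_\e=\pa_t\phi+v\cdot\nabla_x\phi+(a_\e-v)\cdot\nabla_v\phi$.

Let $\psi$ be a test function for \eqref{weak_u}, and put $\psi_\e=J_\e\psi$. Then $\psi_\e\to\psi$ and $\nabla\psi_\e\to\nabla\psi$ uniformly. Integrating by parts in \eqref{stokes}, we get
\[
\iint_Q\Big(-u_\e\cdot\pa_t\psi+\tau(Du_\e):D\psi-a_\e\otimes a_\e:\nabla\psi_\e+\intr(a_\e-v)\cdot\psi_\e f_\e\,dv\Big)dxdt=\la u_0,\psi(0)\ra .
\]
The first three terms converge by \eqref{conv_u} and \eqref{conv_tau}. Moreover $\nabla u\in L^q(Q)$, and \eqref{interp} gives $u\in L^{5q/3}(Q)\subset L^{q'}(Q)$. So $\Div(u\otimes u)=(u\cdot\nabla)u\in L^1(Q)$, and the limit of the third term is the convective term in \eqref{weak_u}.

In the drag term, the part with $|v|\le N$ converges by \eqref{ws}. For the remainder, the Cauchy--Schwarz inequality and \eqref{en_eq} give
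\[
\int_{Q\times\{|v|>N\}}|a_\e-v|f_\e\le\frac1N\Big(\int_{Q\times\R^3}|v|^2f_\e\Big)^{1/2}\Big(\int_{Q\times\R^3}|a_\e-v|^2f_\e\Big)^{1/2}\le\frac CN .
\]
By \eqref{en_ineq}, the same bound holds with $(u,f)$ in place of $(a_\e,f_\e)$. Letting $\e\to0$ and then $N\to\infty$ proves \eqref{weak_u}. This completes the proof of Theorem \ref{thm_main}. \qed

\section{A priori estimate for the large-time behavior}\label{sec_lt}

We follow the strategy of \cite{CJW25}, which is to bound the modulated energy by the dissipation, and only shorten the computation.

\subsection{Modulated energy estimate}
Expanding the squares gives $\calE=E(f,u)-\frac14|u_c+v_c|^2$. The total momentum $u_c+v_c$ is constant, so the energy balance becomes
\begin{equation}\label{mod}
\frac d{dt}\calE+\calD=0 .
\end{equation}
In particular $\calE\le\calE(0)$. Put $z=u-u_c$. Since $\iint|v-u_c|^2f=\iint|v-v_c|^2f+|u_c-v_c|^2$,
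\begin{equation}\label{EleD}
\calE\le\frac12\inttr|v-u_c|^2f\,dxdv+\frac12\|z\|_2^2
\le\calD+\intt(1+\rho)|z|^2\,dx\le\calD+C\|z\|_{2r'}^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm_decay}}
Suppose first that $\frac65\le p<2$, and let $p^*=\frac{3p}{3-p}$. The condition on $r$ says that
\[
\frac1{2r'}\ge1-\frac{5p}{12}=\frac{1-p/2}2+\frac{p/2}{p^*}.
\]
By the H\"older and Sobolev inequalities and \eqref{korn},
\[
\|z\|_{2r'}^2\le\|z\|_2^{2-p}\|z\|_{p^*}^p\le C\calE(0)^{1-\frac p2}\calD .
\]
So \eqref{EleD} gives $\calE\le C\calD$.

If $p\ge2$, the condition on $r$ ensures that $W^{1,p}\subset L^{2r'}$. Then \eqref{korn} and \eqref{EleD} give $\calE\le\calD+C\calD^{2/p}$. When $\calD\le1$, this implies $\calE^{p/2}\le C\calD$. When $\calD>1$, it implies $\calE^{p/2}\le\calE(0)^{\frac p2-1}\calE\le C\calD$.

In all cases, \eqref{mod} yields $\frac d{dt}\calE+C_0\calE^{\max\{1,p/2\}}\le0$ for some $C_0>0$. Integrating this inequality proves the theorem. \qed

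\end{document}
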